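\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IPBD}{\mathrm{IPBD}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rk}{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Incomplete designs at the boundary]{Incomplete pairwise balanced designs\\ at the hole-size bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An IPBD$((v;w),K)$ is a decomposition of $K_v\setminus K_w$ into cliques with sizes in $K$. It can exist only if the excess $d=v-1-(k-1)w$ is nonnegative, where $k=\min K$. Dukes and Lamken proved that the divisibility conditions suffice for large $v$ when $d\ge\epsilon w$. We settle the remaining range for every $K$ and all large $v$. The divisibility conditions suffice once $d>(L-1)^2-k(k-1)$, where the block sizes up to $L$ determine those conditions, and this bound is sharp for infinitely many $K$. For each smaller $d$, existence is decided by a computable congruence condition on $w$; we show that these conditions can encode the existence of projective planes. In particular, the Doyen--Wilson embedding theorem holds for every block size and all large orders. We also prove that, for large $n$, there are $t$ mutually orthogonal latin squares of side $n$ with a hole of side $m$ exactly when $n\ge(t+1)m$.
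\end{abstract}

\maketitle

\section{Introduction}

\subsection{Designs with a hole}

Let $K$ be a nonempty set of integers greater than one, and let $1\le w<v$. An \emph{incomplete pairwise balanced design} $\IPBD((v;w),K)$ consists of a set $V$ of $v$ points, a \emph{hole} $W\subset V$ of $w$ points, and a family of subsets of $V$, called \emph{blocks}, such that
\begin{itemize}
\item the size of each block belongs to $K$;
\item no block has two points in $W$; and
\item each pair of points not contained in $W$ lies in exactly one block.
\end{itemize}
When $w=1$ this is a pairwise balanced design PBD$(v,K)$, and a PBD$(v,\{k\})$ is a Steiner system $S(2,k,v)$. Throughout, we write
\[
k=\min K,\qquad \alpha=\gcd\{l-1:l\in K\},\qquad \beta=\gcd\{l(l-1):l\in K\}.
\]
Counting the pairs at a point, and counting all pairs, gives the standard necessary conditions.

\begin{prop}[see \cite{DL}]\label{nec}
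If an $\IPBD((v;w),K)$ exists, then $v\ge(k-1)w+1$ and
\begin{equation}\label{adm}
v\equiv w\equiv1\pmod{\alpha},\qquad v(v-1)\equiv w(w-1)\pmod{\beta}.
\end{equation}
\end{prop}

We call $(v,w)$ \emph{admissible} if (\ref{adm}) holds, and we call
\[
d=v-1-(k-1)w
\]
its \emph{excess}. For $K=\{3\}$ and $K=\{4\}$ the conditions of Proposition~\ref{nec} are sufficient. These results go back to Doyen and Wilson \cite{DW} and to Rees and Stinson \cite{RS}. For general $K$ and large $v$, the case $w=1$ is Wilson's theorem \cite{Wilson}. The case $d=0$ is the existence problem for resolvable designs, solved for large orders by Ray-Chaudhuri and Wilson \cite{RCW}. Between these extremes, the strongest result we know of is the following. It extends work of Dukes, Lamken and Ling \cite{DLL} on one block size, and of Dukes and van Bommel \cite{DvB} on smaller holes.

\begin{thm}[Dukes and Lamken, {\cite[Theorem 1.7]{DL}}]\label{bulk}
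For every $K$ and $\epsilon>0$ there is $v_0(K,\epsilon)$ such that an $\IPBD((v;w),K)$ exists for all admissible $(v,w)$ with $v\ge v_0$ and $v>(k-1+\epsilon)w$.
\end{thm}

This leaves open the range $0\le d<\epsilon w$, where new obstructions are known to occur. Dukes and Lamken observe that no lower bound on $d$ depending on $k$ alone can suffice. For the set $K$ of all integers at least three, Hartman and Heinrich \cite{HH} give an exact answer for large $v$: the design exists if and only if $d\ge3$, or $d\in\{0,2\}$ and $w$ is odd, or $d=1$ and $w\equiv4\pmod 6$.

\subsection{Results}

We show that the answer has this form for every $K$. Let $L=L(K)$ be the least element of $K$ such that $K\cap[k,L]$ has the same parameters $\alpha$ and $\beta$ as $K$. Our main theorem replaces $\epsilon w$ by a constant.

\begin{thm}\label{main}
For every $K$ there is $v_0(K)$ such that an $\IPBD((v;w),K)$ exists for all admissible $(v,w)$ with $v\ge v_0$ and
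\begin{equation}\label{threshold}
v-1-(k-1)w>(L-1)^2-k(k-1).
\end{equation}
\end{thm}

If $K=\{k\}$, then (\ref{threshold}) reads $d>-(k-1)$, while (\ref{adm}) makes $d$ a multiple of $k-1$. So there is no gap in this case.

\begin{cor}\label{single}
For $v\ge v_0(k)$, an $\IPBD((v;w),\{k\})$ exists if and only if $(v,w)$ is admissible and $v\ge(k-1)w+1$.
\end{cor}

For infinitely many sets $K$, the theorem becomes false if equality is allowed in (\ref{threshold}); see Proposition~\ref{sharp}. For a particular $K$ the true threshold may be lower, and it is found by the next result, which treats the finitely many remaining values of $d$.

\begin{thm}\label{periodic}
For every $K$ and $d\ge0$ there are a modulus $M$ and a set $E\subseteq\Z/M\Z$, both computable from $d$ and $K\cap[k,k+d]$, with the following property. For all sufficiently large $w$, an $\IPBD(((k-1)w+1+d;w),K)$ exists if and only if $w\bmod M$ belongs to $E$.
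\end{thm}

Together, Theorems~\ref{main} and~\ref{periodic} decide existence for all but finitely many pairs $(v,w)$. The set $E$ is given by a finite computation (Proposition~\ref{criterion}) and not by a formula. There is a reason for this: a formula would also determine the orders of the finite projective planes.

\begin{thm}\label{planes}
From any integer $q\ge5$ one can compute a three-element set $K$, an integer $d$ and an infinite arithmetic progression $A$ with the following property. If a projective plane of order $q$ exists, then an $\IPBD(((k-1)w+1+d;w),K)$ exists for all large $w\in A$. Otherwise it exists for no $w\in A$.
\end{thm}

Our proofs use a decomposition theorem of Keevash \cite{K2,K3}, along with his device of representing parallel classes by extra vertices. Dukes and Lamken had pointed out that methods of this type offer another route to Theorem~\ref{bulk} for one block size. Unlike their constructions, ours are not explicit, and we obtain no useful bound on $v_0$.

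\subsection{Outline}

When $d$ is small, almost every block has size $k$ and meets the hole. Our strategy is to choose the other blocks first. Section~2 states the decomposition results we need. Section~3 shows that a sparse choice of the other blocks can always be completed, and reduces the choice itself to arithmetic and a bounded configuration. The arithmetic for Theorem~\ref{main} is done in Section~4. Section~5 concerns small excess and contains the proofs of Theorems~\ref{periodic} and~\ref{planes}. In Section~6 we give applications to subdesigns, to designs of higher index, and to incomplete latin squares.

\section{Background on graph decompositions}

Let $G$ be a graph whose vertex set is divided into parts $V_1,\dots,V_t$. Write $\rho_{ij}$ for the edge density between $V_i$ and $V_j$, or inside $V_i$ if $i=j$, and write $i(x)$ for the index of the part containing $x$. We say that $G$ is \emph{$(c,h)$-typical} if, for every $j$ and every set $A$ of at most $h$ vertices, the number of common neighbours of $A$ in $V_j$ is
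\[
(1\pm c)\,|V_j|\prod_{x\in A}\rho_{i(x)j}.
\]
We need two cases of \cite[Theorem 3.2]{K3}, which is itself a case of \cite[Theorem 7.8]{K2}.

\begin{thm}[Keevash]\label{keevash}
For each $q\ge3$ there is an integer $h$, and for each $\theta>0$ there are $c>0$ and $n_0$, such that the following holds for $n\ge n_0$. Let $G$ be a $(c,h)$-typical graph whose parts have sizes between $n/(2q)$ and $n$.
\begin{enumerate}
\item[(a)] Suppose there are two parts $X$ and $W$, that $W$ is independent, and that the other two densities are at least $\theta$. Suppose each vertex of $X$ has exactly $q-2$ times as many neighbours in $X$ as in $W$, and each vertex of $W$ has degree divisible by $q-1$. Then $G$ decomposes into copies of $K_q$, each with one vertex in $W$.
\item[(b)] Suppose there are $q$ parts, all independent, with density at least $\theta$ between any two. Suppose each vertex has equally many neighbours in all parts other than its own. Then $G$ decomposes into copies of $K_q$.
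\end{enumerate}
\end{thm}

\rk The general theorem also has a condition on the total numbers of edges, which here follows from the conditions at vertices. In (a), there are $(q-1)a$ edges between the parts for some integer $a$, and hence $\binom{q-1}{2}a$ edges inside $X$. In (b), all pairs of parts span the same number of edges.

\medskip
We also use a classical packing theorem.

\begin{thm}[Sauer and Spencer, \cite{SS}]\label{packing}
Two graphs of order $n$ with maximum degrees $D_1$ and $D_2$ can be placed edge-disjointly in $K_n$ whenever $2D_1D_2<n$.
\end{thm}

\section{Skeletons and plans}

If $k=2$, then $L=2$ and we may take every pair not inside the hole as a block. Theorems~\ref{main} and~\ref{periodic} are then trivial. In Sections 3--5 we therefore assume $k\ge3$, and we put $\mu=k-1$. Let $X=V\setminus W$ and $n=|X|$. For a pair $(v,w)$ of excess $d$ we have
\begin{equation}\label{identities}
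n=(k-2)w+d+1,\qquad v(v-1)-w(w-1)=n(d+kw).
\end{equation}

\subsection{Completing a skeleton}

A \emph{block} now means any subset of $X\cup W$ with size in $K$ and at most one point in $W$. A family of blocks is \emph{linear} if no two of them share two points. A block is \emph{ordinary} if it has size $k$ and meets $W$, and \emph{exceptional} otherwise. We sort the exceptional blocks into \emph{kinds} as follows. Each kind $\tau$ has a number $r_\tau$ of points in $X$ and a positive \emph{weight} $\omega_\tau$.
\[
\begin{array}{l|l|c|c}
\text{kind }\tau&\text{description}&r_\tau&\omega_\tau\\ \hline
H_l\quad(l\in K,\ l>k)&\text{size $l$, meets $W$}&l-1&l-k\\
F_l\quad(l\in K)&\text{size $l$, misses $W$}&l&l-1
\end{array}
\]
A \emph{skeleton of excess $d$} is a linear family of exceptional blocks such that
\begin{itemize}
\item[(S1)] the weights of the blocks through each $x\in X$ sum to $d$; and
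\item[(S2)] the weights of the blocks through each $y\in W$ sum to $n$ modulo $\mu$.
\end{itemize}
In this definition $n$, $w$ and $d$ need not be related by (\ref{identities}).

\begin{lemma}\label{complete}
Suppose $n=(k-2)w+d+1$ with $d\ge0$.
\begin{enumerate}
\item[(a)] The exceptional blocks of an $\IPBD((n+w;w),K)$ form a skeleton of excess $d$.
\item[(b)] There is $\eta=\eta(k)>0$ such that the following holds when $n$ is large in terms of $k$ and $w\ge n/k$. Any skeleton of excess $d$ in which each point shares a block with at most $\eta n$ others extends to an $\IPBD((n+w;w),K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give ordinary blocks weight $0$. A block of weight $\omega$ through $x\in X$ contains $\omega+k-2$ other points of $X$ if it meets $W$, and $\omega$ other points of $X$ if it does not. In an IPBD exactly $w$ blocks through $x$ meet $W$, so the weights at $x$ sum to $n-1-(k-2)w=d$. The blocks through $y\in W$ partition $X$, and one of weight $\omega$ covers $\omega+\mu$ points of $X$. This proves (a).

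For (b), let $G$ be the graph of pairs that are not inside $W$ and are not covered by the skeleton. Suppose $x\in X$ lies on $j$ skeleton blocks meeting $W$. Then $x$ has $w-j$ neighbours in $W$, and by (S1) it has
\[
n-1-d-(k-2)j=(k-2)(w-j)
\]
neighbours in $X$. By (S2), each vertex of $W$ has degree divisible by $k-1$. Both parts have size between $n/k$ and $n$, and at most $\eta n$ pairs have been removed at each point. Hence, for small $\eta$, the graph $G$ is $(c,h)$-typical with both densities at least $1/2$, where $c$ and $h$ are the constants of Theorem~\ref{keevash} for $q=k$ and $\theta=1/2$. Part (a) of that theorem decomposes $G$ into ordinary blocks.
\end{proof}

\subsection{Realizing a plan}

Let $T$ be the set of kinds and $\N=\{0,1,2,\dots\}$. We identify each kind with the corresponding unit vector in $\Z^T$, and call $\omega\cdot p=\sum_\tau\omega_\tau p_\tau$ the weight of a vector $p$. A plan records how many blocks of each kind are to pass through each point. Formally, a \emph{plan of excess $d$} consists of vectors $p(z)\in\N^T$, for $z\in X\cup W$, and $b\in\N^T$, such that
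\begin{itemize}
\item[(P1)] $\omega\cdot p(x)=d$ for each $x\in X$;
\item[(P2)] for each $y\in W$, the vector $p(y)$ vanishes on the kinds $F_l$, and $\omega\cdot p(y)\equiv n\pmod\mu$;
\item[(P3)] $\sum_{x\in X}p_\tau(x)=r_\tau b_\tau$ for every $\tau$, and $\sum_{y\in W}p_\tau(y)=b_\tau$ for $\tau=H_l$.
\end{itemize}
The plan is \emph{$\Delta$-bounded} if each $p(z)$ has coordinate sum at most $\Delta$, and each kind with $b_\tau>0$ has block size at most $\Delta$. In a $\Delta$-bounded plan, a kind is \emph{scarce} if $b_\tau\le3\Delta^4$. A \emph{core} for the plan is a linear family of blocks of scarce kinds in which each point $z$ lies on exactly $p_\tau(z)$ blocks of each scarce kind $\tau$.

The next lemma is proved by the familiar switching argument for removing short cycles.

\begin{lemma}\label{realize}
If a $\Delta$-bounded plan of excess $d$ has a core, then there is a skeleton of excess $d$ in which each point shares a block with at most $\Delta^2$ others.
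\end{lemma}

\begin{proof}
Take $b_\tau$ labels for the blocks of kind $\tau$. Consider bipartite multigraphs between points and labels with these properties. A label of kind $\tau$ has $r_\tau$ edges to $X$, and has one edge to $W$ if $\tau=H_l$ and none otherwise. A point $z$ has $p_\tau(z)$ edges to labels of kind $\tau$. The labels of scarce kinds are joined to the points as in the core. Such multigraphs exist by (P3), and they have maximum degree at most $\Delta$. Choose one with the fewest $2$-cycles and, subject to this, the fewest $4$-cycles.

Suppose it has a cycle of length at most four, and take a shortest one. As the core is linear, this cycle has an edge $zB$ in which the kind of the label $B$ is not scarce. At most $1+\Delta^2+\Delta^4$ labels are within distance four of $B$, so some label $B'$ of the same kind is at distance at least six. Let $z'B'$ be an edge with $z,z'$ both in $X$ or both in $W$. Replace $zB$ and $z'B'$ by $zB'$ and $z'B$. This preserves the required properties and destroys the chosen cycle.

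Each new edge joins vertices that were at distance at least five. So no $2$-cycle is created, and neither is any $4$-cycle with exactly one new edge. If the chosen cycle was a $2$-cycle, we have a contradiction already. Otherwise $zB$ was a simple edge and is now absent, so no $4$-cycle contains both new edges. This again contradicts minimality.

The neighbourhoods of the labels therefore form a linear family of blocks. It is a skeleton by (P1) and (P2).
\end{proof}

\section{Congruences and the main construction}

We first build skeletons of bounded excess. As in Wilson's existence theory, we find a solution in integers and a solution with plenty of room to spare, and then combine the two.

\begin{prop}\label{bounded}
Suppose $K$ is finite with largest element $L$. Let $d_0\ge0$ be a multiple of $\alpha$ with $d_0>(L-1)^2-k(k-1)$. There is a constant $D=D(K,d_0)$ such that the following holds for all large $n$. If
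\[
\frac nk\le w\le\frac n{k-2},\qquad \alpha\mid n,\qquad \beta\mid n(d_0+kw),
\]
then there is a skeleton of excess $d_0$ in which each point shares a block with at most $D$ others.
\end{prop}

\begin{proof}
Implied constants depend only on $K$ and $d_0$. By Lemma~\ref{realize}, it is enough to find an $O(1)$-bounded plan in which each $b_\tau$ is zero or $\Omega(n)$, since such a plan has an empty core.

If $L=k$, the hypotheses give $\mu\mid d_0$, $\mu\mid n$ and $k\mu\mid nd_0$. We then take $p(x)=(d_0/\mu)F_k$ on $X$ and $p(y)=0$ on $W$. Assume from now on that $\delta=L-k$ is positive. The lower bound on $d_0$ can be rewritten as
\begin{equation}\label{room}
d_0\ge L\delta+(\mu-1)(\delta-1).
\end{equation}
Let $P$ be the finite set of vectors in $\N^T$ of weight $d_0$.

\medskip
\noindent{\sc Step 1.} \emph{Every $p\in\N^T$ of weight at most $L\delta$ satisfies $p\le p'$ for some $p'\in P$.}

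The weights $l-k$ of the kinds $H_l$ generate the group $\alpha\Z/\mu\Z$. For each $\rho$ in this group, take a shortest directed path from $0$ to $\rho$ in the associated Cayley digraph. This gives a nonnegative combination $c(\rho)$ of the $H_l$ with coordinate sum at most $\mu-1$ and weight congruent to $\rho$ modulo $\mu$. Its weight is at most $(\mu-1)\delta$, and $c(0)=0$.

Now let $u=d_0-\omega\cdot p$, a multiple of $\alpha$. By (\ref{room}), $u>(\mu-1)\delta-\mu$. So $u-\omega\cdot c(u)$ is a multiple of $\mu$ exceeding $-\mu$, say $a\mu$ with $a\ge0$. Take $p'=p+c(u)+aF_k$.

\medskip
\noindent{\sc Step 2.} \emph{The differences of elements of $P$ generate $\Lambda=\{z\in\Z^T:\omega\cdot z=0\}$.}

Let $\Lambda'\subseteq\Lambda$ be the group they generate. By Step 1, two vectors in $\N^T$ of the same weight, at most $L\delta$, are congruent modulo $\Lambda'$, because one vector can be added to both to bring them into $P$. For $l>k$ this applies to $F_l$ and $H_l+F_k$, which have weight $l-1$. It also applies to $c(\rho)+H_l$ and $c(\rho+l-k)$ once copies of $F_k$ are added to the lighter one, since their weights are congruent modulo $\mu$ and at most $\mu\delta$. Thus, modulo $\Lambda'+\Z F_k$,
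\[
F_l\equiv H_l,\qquad c(\rho)+H_l\equiv c(\rho+l-k).
\]
Adding or subtracting one unit vector at a time, we get $z\equiv c(\omega\cdot z)$ for all $z\in\Z^T$. If $z\in\Lambda$, then $z-aF_k\in\Lambda'$ for some integer $a$, and comparing weights gives $a=0$.

\medskip
\noindent{\sc Step 3.} \emph{There is $b^*\in\Z^T$ with}
\begin{equation}\label{integral}
\sum_\tau\omega_\tau r_\tau b^*_\tau=nd_0,\qquad \sum_{l>k}(l-k)\,b^*_{H_l}\equiv nw\pmod\mu.
\end{equation}

Since $\alpha\mid n$, there are integers $a_l$ with $\sum_{l\in K}(l-1)a_l=nw$. Put $b^*_{H_l}=a_l$ for $l>k$; the congruence in (\ref{integral}) follows. Moreover,
\[
nd_0-\sum_{l>k}(l-k)(l-1)a_l=n(d_0+kw)-\sum_{l\in K}l(l-1)a_l
\]
is a multiple of $\beta$. It can therefore be written as $\sum_{l\in K}l(l-1)b^*_{F_l}$ with integer coefficients.

\medskip
\noindent{\sc Step 4.} \emph{The vectors on $X$.}

Write $c(n)=\sum_{l>k}c_lH_l$. For each $l>k$, Step 1 gives an element of $P$ whose $H_l$-coordinate is at least $l$, since $l(l-k)\le L\delta$. Assign it to $\lceil c_l(l-1)w/l\rceil$ points of $X$. As $\sum c_l\le k-2$ and $(k-2)w\le n$, this uses at most $(1-1/L)n+O(1)$ points in all. Share the remaining points of $X$ as evenly as possible among all elements of $P$.

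Each element of $P$ is now used $\Omega(n)$ times. By Step 1, each kind occurs in some element of $P$. Hence $\Sigma=\sum_{x\in X}p(x)$ satisfies
\begin{equation}\label{plenty}
\Sigma_{H_l}\ge(l-1)c_lw+\Omega(n),\qquad \Sigma_{F_l}=\Omega(n).
\end{equation}
By (\ref{integral}), the vector $(r_\tau b^*_\tau)_\tau-\Sigma$ lies in $\Lambda$. By Step 2 it equals $\sum a_{pp'}(p-p')$, summed over $p,p'\in P$, for some integers $a_{pp'}$. Replace each coefficient by its least nonnegative residue modulo $\mu\cdot L!$, and then change the vector $p'$ to $p$ at $a_{pp'}$ points. There are only $O(1)$ changes, so they can be made at distinct points and (\ref{plenty}) is preserved. Afterwards $\Sigma_\tau\equiv r_\tau b^*_\tau\pmod{\mu\cdot L!}$ for all $\tau$. Thus $b_\tau=\Sigma_\tau/r_\tau$ is an integer of size $\Omega(n)$, and $b_\tau\equiv b^*_\tau\pmod\mu$.

\medskip
\noindent{\sc Step 5.} \emph{The vectors on $W$.}

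Begin with $p(y)=c(n)$ for all $y\in W$, so that (P2) holds. It remains to distribute $u_l=b_{H_l}-c_lw$ copies of each $H_l$. We have $0\le u_l=O(n)$ by (\ref{plenty}) and (P1), and $\sum(l-k)u_l\equiv0\pmod\mu$ by (\ref{integral}). Split the copies of each $H_l$ into bundles of $\mu$, leaving fewer than $\mu$ over. Spread the bundles evenly over $W$, and give all the leftover copies to one point. Each bundle has weight divisible by $\mu$, and so does the total left over. Hence (P2) persists and (P3) holds. Since $w\ge n/k$, the plan is $O(1)$-bounded.
\end{proof}

To pass from bounded excess to excess up to $\epsilon w$, we add a cyclic packing.

\begin{lemma}\label{cyclic}
If $j\ge0$ and $n>jk^2(k-1)+2k^2$, then there is a linear family of $k$-subsets of $\Z_n$ with each point on exactly $jk$ of them.
\end{lemma}

\begin{proof}
Build $j$ base blocks one element at a time, keeping all differences of ordered pairs within base blocks distinct. A new element $x$ may join a partial block provided that, for all $a,a'$ in that block, $x-a$ is not a difference already used and $2x\ne a+a'$. This excludes at most $k\cdot jk(k-1)+2k^2$ values. The translates of the base blocks form the required family.
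\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace $K$ by $K\cap[k,L]$. Note that $d\ge0$. Indeed, the right side of (\ref{threshold}) is positive if $L>k$, and the case $L=k$ was discussed before Corollary~\ref{single}. Let $d_0$ be the least nonnegative integer that exceeds $(L-1)^2-k(k-1)$ and is congruent to $d$ modulo $k(k-1)$. Then $d=d_0+jk(k-1)$ with $j\ge0$. Only finitely many values of $d_0$ arise, so one constant $D=D(K)\ge1$ serves for all of them in Proposition~\ref{bounded}.

Fix a positive $\epsilon<\min\{\eta/2,\,1/(2D),\,1/(2k)\}$, with $\eta$ as in Lemma~\ref{complete}. By Theorem~\ref{bulk}, we may assume that $v\le(k-1+\epsilon)w$. Then $d<\epsilon n$ and $n/k\le w\le n/(k-2)$. Admissibility and (\ref{identities}) show that $\alpha$ divides $n$ and $d$, and that $\beta$ divides $n(d+kw)$. As $\beta\mid k(k-1)$, the same holds with $d_0$ in place of $d$. Proposition~\ref{bounded} now gives a skeleton $\cS$ of excess $d_0$.

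The pairs covered by the family of Lemma~\ref{cyclic} form a graph of degree $jk(k-1)<\epsilon n$. By Theorem~\ref{packing}, this family can be placed on $X$ so that it covers no pair covered by $\cS$. It adds $jk$ blocks of weight $k-1$ at each point of $X$, so the union is a skeleton of excess $d$. Each point shares a block with at most $\epsilon n+D\le\eta n$ others, and Lemma~\ref{complete}(b) finishes the proof.
\end{proof}

\section{Designs of small excess}

\subsection{An exact criterion}

For fixed excess, plans and cores account for all obstructions.

\begin{prop}\label{criterion}
Fix $K$ and $d\ge0$, and put $\Delta=2k(d+1)$. Let $w$ be sufficiently large and $n=(k-2)w+d+1$. Then an $\IPBD((n+w;w),K)$ exists if and only if some $\Delta$-bounded plan of excess $d$ has a core.
\end{prop}

\begin{proof}
Sufficiency follows from Lemmas~\ref{realize} and~\ref{complete}(b).

Conversely, the exceptional blocks of an IPBD form a skeleton, and counting them gives a plan. All weights are between $1$ and $d$. So each point of $X$ is on at most $d$ exceptional blocks, these have size at most $k+d$, and at most $d$ kinds $H_l$ occur. Each exceptional block has at least $k$ points in $X$, so there are at most $dn/k\le dw$ of them. It remains only to bound the vectors on $W$.

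For each $y\in W$ and each $l$, split the blocks of kind $H_l$ through $y$ into bundles of $\mu$, leaving fewer than $\mu$ over. We move the bundles by changing their common point in $W$. This preserves (P1)--(P3) and the numbers $b_\tau$. The number of blocks of scarce kinds is bounded independently of $w$. We can therefore move the bundles of scarce kinds to distinct points of $W$ that lay on no block of a scarce kind. The blocks in one bundle are disjoint in $X$, so the blocks of scarce kinds remain linear. Then distribute the other bundles so that no point of $W$ has more than $d$ bundles altogether. Each $p(y)$ now has coordinate sum at most $2\mu d$. The new plan is $\Delta$-bounded, and the blocks of scarce kinds form a core for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Fix the residue of $w$, and hence of $n$, modulo $\mu$. Only kinds of weight at most $d$ can occur, and these are determined by $K\cap[k,k+d]$. Consider the following data from a $\Delta$-bounded plan with a core: the set of scarce kinds, the core, and the vectors $p(z)$ at the points covered by the core. Up to renaming points within $X$ and within $W$, there are finitely many possibilities for these data, and they can be listed. Fix one of them.

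Every other point must receive a vector that vanishes on the scarce kinds, has coordinate sum at most $\Delta$, and satisfies (P1) or (P2) as appropriate. Introduce an unknown for the number of points of $X$, or of $W$, receiving each such vector, and an unknown $b_\tau$ for each kind that is not scarce. The data extend to a plan exactly when these unknowns satisfy (P3), the inequalities $b_\tau>3\Delta^4$, and the two equations $|W|=w$ and $|X|=(k-2)w+d+1$.

This is a finite linear system in the unknowns and $w$, with fixed integer coefficients. By the theorem of Ginsburg and Spanier \cite{GS}, the set of $w$ for which such a system is solvable in nonnegative integers is an effectively computable finite union of arithmetic progressions and single values. Take the union over all data and all residues of $w$, and apply Proposition~\ref{criterion}.
\end{proof}

\subsection{Sharpness}

We next show that the constant in Theorem~\ref{main} cannot be lowered in general.

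\begin{prop}\label{sharp}
Let $K=\{k,l\}$ with $3\le k<l$, $\alpha=1$ and $\beta=2$, so that $L=l$ and all pairs $(v,w)$ are admissible. Put $d^*=(l-1)^2-k(k-1)$.
\begin{enumerate}
\item[(a)] For infinitely many $w$ there is no $\IPBD((v;w),K)$ of excess $d^*-(l-k)$.
\item[(b)] If $l=k+2$, where $6\mid k$ and $k\ge12$, then the hypotheses on $K$ hold, and for infinitely many $w$ there is no $\IPBD((v;w),K)$ of excess $d^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta=l-k$, which is coprime to $\mu$. Then $d^*=(l-1)\delta+(\delta-1)\mu$. Consider a design of excess $d=d^*-i\delta$, where $i\in\{0,1\}$, and let $N$ be its number of blocks of size $l$.

If $x\in X$ is on $a$ blocks of size $l$ and on $g$ blocks missing $W$, then (S1) gives $d=a\delta+g\mu$. Thus $a\equiv l-1-i\pmod\mu$. Since $(l-1-i+\mu)\delta>d$, we get $a\le l-1-i$. Restrict $w$ to the class modulo $\mu$ for which $n\equiv-\delta$. By (S2), each point of $W$ is then on at least $\mu-1=k-2$ blocks of size $l$. Hence
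\begin{equation}\label{window}
n-d-1=(k-2)w\le N\le\frac{l-1-i}{l-1}\,n.
\end{equation}
For $i=1$ this fails when $n$ is large, which proves (a).

In (b), a direct check gives $\alpha=1$ and $\beta=2$. Here $d=3k+1$, and (\ref{window}) gives $N=n-j$ with $0\le j\le3k+2$. Counting pairs by (\ref{identities}),
\[
(k+2)(k+1)(n-j)\equiv n(d+kw)\pmod{k(k-1)}.
\]
Modulo $k-1$ we have $n\equiv-2$ and $w\equiv7$, so $6j\equiv10$. As $\gcd(6,k-1)=1$, this leaves at most four values of $j$. Modulo $k$ we obtain $2j\equiv n\equiv2-2w$, so $w\equiv1-j\pmod{k/2}$. Since $k/2>4$, some class of $w$ modulo $k/2$ is excluded. That class is compatible with $w\equiv7\pmod{k-1}$.
\end{proof}

\subsection{Projective planes}

The core in Proposition~\ref{criterion} cannot be dispensed with. We choose block sizes for which a congruence forces at least $q^2+q+1$ blocks of one size. An inequality like (\ref{window}) then forces those blocks to meet as often as the lines of a plane.

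\begin{proof}[Proof of Theorem~\ref{planes}]
Put $b=q^2+q+1$ and $R=(q-1)(2q-1)$, so that $R>b$. For a large integer $e$, let
\[
k=2R^e,\qquad \mu=k-1,\qquad m=q\mu+1,\qquad l=m(\mu-1)+1,\qquad \delta=l-k.
\]
Then $\delta=q\mu^2-q\mu-1$, and so $\mu\mid m\delta+1$. Let $z$ be the least integer with $z\equiv-1\pmod\mu$ and $z\equiv0\pmod{2R}$ for which $i=bz-(m\delta+1)/\mu$ is positive. Thus $1\le i\le2R\mu b$. Define
\[
s=mz+2,\qquad d=m\delta+i\mu=\mu bz-1,\qquad K=\{k,l,s\}.
\]
Note that $\sigma=(s-k)/\mu$ is an integer.

As $e\to\infty$ we have $\delta\sim q\mu^2$, $z\sim q^2\mu^2/b$ and $\sigma\sim qz$. So $i/\delta\to0$ and $\sigma/\delta\to\theta=q^2/b$. Since $\theta>1-1/q$ and $(q+1)\theta<q<(q+2)\theta$, we can fix $e$ such that $k<l<s$, $b<s$, and
\begin{equation}\label{stairs}
t\sigma-i>(t-1)\delta\quad(0\le t\le q),\qquad (q+1)\sigma\le q\delta<(q+2)\sigma-i.
\end{equation}

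Let $A$ consist of the positive integers $w\equiv1\pmod\mu$ for which $n=(k-2)w+d+1$ satisfies
\begin{equation}\label{prog}
l(l-1)w+s(s-1)b\equiv nd\pmod k.
\end{equation}
Modulo $k$ we have $l\equiv2q-1$, $l(l-1)\equiv2R$ and $n\equiv d+1-2w$. So (\ref{prog}) says that
\[
(R+d)w\equiv\binom{d+1}2-b\binom s2\pmod{R^e}.
\]
As $d\equiv-1\pmod R$, this determines one class modulo $R^e$, and $A$ is an arithmetic progression. For $w\in A$ we have $n\equiv-1\equiv\delta\pmod\mu$. We also record that
\begin{equation}\label{slack}
mn-(l-1)w=m(d+1)=\mu b(s-2).
\end{equation}

Suppose first that the IPBD exists for some $w\in A$. Let $x\in X$ lie on $a(x)$ blocks of size $l$, on $t(x)$ blocks of size $s$, and on $g(x)$ blocks missing $W$. By (S1), $d=a\delta+t\sigma\mu+g\mu$. It follows that $a=m-f\mu$ for an integer $f=f(x)\le q$, and that
\[
f\delta+i=t\sigma+g.
\]
Since $g\ge0$, the inequalities (\ref{stairs}) give $t(x)\le q+1$ and $f(x)\ge\min\{t(x),q\}$. The weight of $H_s$ is divisible by $\mu$ and $n$ is not. So by (S2), every point of $W$ is on a block of size $l$. Hence $\sum_xa(x)\ge(l-1)w$, and (\ref{slack}) yields
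\begin{equation}\label{budget}
\sum_{x\in X}\min\{t(x),q\}\le\sum_{x\in X}f(x)\le b(s-2).
\end{equation}

Let $N_l$ and $N_s$ be the numbers of blocks of sizes $l$ and $s$. Counting pairs gives $l(l-1)N_l+s(s-1)N_s\equiv nd\pmod k$. Modulo $2R$ we have $l(l-1)\equiv0$ and $s(s-1)\equiv2$. Comparing with (\ref{prog}), we find $N_s\equiv b\pmod R$, and so $N_s\ge b$.

Select $b$ blocks of size $s$, and let $u$ be the number of points of $X$ lying on $q+1$ of them. The selected blocks have at least $b(s-1)$ incidences with $X$, so (\ref{budget}) gives $b(s-1)-u\le b(s-2)$. Thus $u\ge b$. These $u$ points determine $(q+1)$-subsets of the set of selected blocks, and no pair of blocks lies in two such subsets. Since $b\binom{q+1}2=\binom b2$, the subsets form an $S(2,q+1,b)$, which is a projective plane of order $q$.

Conversely, suppose the plane exists and $w\in A$ is large. Place the plane on $b$ points of $X$. Extend each line to a block of kind $H_s$ using $s-q-2$ further points of $X$ and one point of $W$, all used once only. Let $(t,f)$ be $(q+1,q)$ at the points of the plane, $(1,1)$ at the added points of $X$, and $(0,0)$ on the rest of $X$. Put
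\[
p(x)=(m-f\mu)H_l+tH_s+(f\delta+i-t\sigma)F_k.
\]
This vector has weight $d$. It is nonnegative, with $F_k$-coordinate at least $i$, by (\ref{stairs}). Put $p(y)=H_l+H_s$ at the $b$ points of $W$ just used, and $p(y)=H_l$ at the others. Then (P1) and (P2) hold.

We have $\sum_xf(x)=bq+b(s-q-2)=b(s-2)$. By (\ref{slack}), the $H_l$-coordinates on $X$ therefore sum to $(l-1)w$, as (P3) requires. If the $F_k$-coordinates sum to $G$, then adding all weights gives
\[
nd=(l-k)(l-1)w+(s-k)(s-1)b+\mu G,
\]
so $k\mid G$ by (\ref{prog}). We thus have a plan, bounded independently of $w$. The only scarce kind that occurs is $H_s$, and the extended lines form a core. Lemmas~\ref{realize} and~\ref{complete}(b) give the IPBD.
\end{proof}

\rk The plan in the last part of the proof can be written down whether or not the plane exists. So the counting conditions (P1)--(P3) alone do not decide existence.

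\section{Applications}

\subsection{Subdesigns and higher index}

A design can be placed on the hole of an IPBD, and deleting the blocks of a subdesign leaves an IPBD. Corollary~\ref{single} therefore extends the Doyen--Wilson theorem to every block size, for large orders.

\begin{cor}
Let $v\ge v_0(k)$ and $w<v$. A given $S(2,k,w)$ is a subdesign of some $S(2,k,v)$ if and only if $k-1\mid v-1$, $k(k-1)\mid v(v-1)$ and $v\ge(k-1)w+1$.
\end{cor}

In an incomplete design of \emph{index} $\lambda$, each pair not inside the hole lies in exactly $\lambda$ blocks. The argument of \cite[Section 6.1]{DL} now gives an additive bound for these too.

\begin{cor}
For every $K$ and $\lambda\ge1$ there is a constant $C$ such that an $\IPBD((v;w),K)$ of index $\lambda$ exists for all large $v$ with $v\ge(k-1)w+C$ and
\[
\lambda(v-1)\equiv\lambda(w-1)\equiv0\pmod\alpha,\qquad \lambda v(v-1)\equiv\lambda w(w-1)\pmod\beta.
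\]
\end{cor}

\begin{proof}
Let $K'$ be the set of $u\ge2$ for which a PBD$(u,K)$ of index $\lambda$ exists. Then $\min K'=k$, and the displayed congruences make $(v,w)$ admissible for $K'$; see the proof of \cite[Theorem 6.2]{DL}. Apply Theorem~\ref{main} to $K'$, and replace each block by a design of index $\lambda$ on its points.
\end{proof}

\subsection{Incomplete latin squares}

Let $1\le m<n$. A set of $t$ mutually orthogonal incomplete latin squares of side $n$ with a common hole of side $m$ is denoted $t$-IMOLS$(n;m)$. We use the standard equivalent description as a graph decomposition. Put $q=t+2$, and take the complete $q$-partite graph with parts $X_i\cup W_i$, where $|X_i|=n-m$ and $|W_i|=m$. Delete all edges with both ends in $\bigcup W_i$. Then $t$-IMOLS$(n;m)$ correspond to decompositions of this graph into copies of $K_q$.

The inequality $n\ge(t+1)m$ is necessary \cite{Horton}. It is sufficient for $t\le3$ apart from small cases; see \cite{HZ,AD}. For general $t$ and large $n$ and $m$, Dukes and van Bommel \cite{DvB} required $n\ge8(t+1)^2m$. Dukes and Lamken \cite{DL} reduced the ratio $n/m$ to $2(t+1)$, and to $(1+\epsilon)(t+1)$ when $t>t_0(\epsilon)$. We obtain the exact bound.

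\begin{thm}\label{imols}
For each $t\ge1$ and all $n\ge n_0(t)$, there exist $t$-{\rm IMOLS}$(n;m)$ if and only if $n\ge(t+1)m$.
\end{thm}

\begin{proof}
For $n>(2t+2)m$ we follow \cite{DL}. Let $K$ be the set of prime powers that are at least $t+2$. Then $k\le2t+2$. Two consecutive powers of $2$ and an odd power of $3$ show that $\alpha=1$ and $\beta=2$. So Theorem~\ref{bulk}, with $\epsilon=1$, gives an $\IPBD((n;m),K)$. There are $t$ idempotent MOLS of each order in $K$, and placing them on the blocks gives $t$-IMOLS$(n;m)$ by \cite[Lemma 5.2]{DvB}.

Now suppose $(t+1)m\le n\le(2t+2)m$. Put $N=n-m$ and $d=N-tm\ge0$, and note that $N/(2q)\le m\le N$. Identify each $X_i$ with $\Z_N$. For each $i<j$ we shall partition $\Z_N$ into a set $D^0_{ij}$ of size $d$ and $t$ sets $D^a_{ij}$ of size $m$, indexed by $a\in\{1,\dots,q\}\setminus\{i,j\}$. Let $G^0$ have parts $X_1,\dots,X_q$. For $a\ge1$, let $G^a$ have parts $W_a$ and $X_i$ for $i\ne a$, with $W_a$ joined to all the other parts. In each $G^a$, including $G^0$, join $x\in X_i$ to $y\in X_j$ when $y-x\in D^a_{ij}$. These $q+1$ graphs partition the edges to be decomposed, and each satisfies the degree condition of Theorem~\ref{keevash}(b).

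Let $h$ and $c$ be the constants of that theorem for $\theta=1/(2q)$. Fix a positive $\epsilon<1/q$ that is small in terms of $c$ and $h$. There are two cases.
\begin{itemize}
\item If $d>\epsilon N$, choose the partitions independently and uniformly at random.
\item If $d\le\epsilon N$, choose $d$ vectors $(u_1,\dots,u_q)\in\Z_N^q$ so that, for each $i<j$, their $d$ differences $u_j-u_i$ are distinct. This can be done greedily, as each new coordinate must avoid fewer than $qd<N$ values. Let $D^0_{ij}$ be the set of these differences. The translates of the vectors then decompose $G^0$. Partition the sets $\Z_N\setminus D^0_{ij}$ independently and uniformly at random.
\end{itemize}

We check typicality of $G^a$ for $a\ge1$. The condition is immediate for common neighbours in $W_a$. For a part $X_j$, let $A$ be a set of at most $h$ vertices. We may assume that $A$ misses $X_j$, since otherwise both sides of the condition vanish. Let $g=|A\setminus W_a|$. Whether $z\in X_j$ is a common neighbour of $A$ depends on $g$ differences, and those belonging to the same partition are distinct. In the first case, this event has probability $(m/N)^g+O(1/N)$. In the second, it has probability $(m/(N-d))^g+O(1/N)$, except for at most $h\epsilon N$ values of $z$, where the probability is zero. For small $\epsilon$, the expected number of common neighbours is therefore $(1\pm c/2)(m/N)^gN$ in both cases.

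Exchanging two elements in one of the partitions changes this number by at most $2h$. By the bounded differences inequality for random permutations \cite{McD}, it is within $N^{2/3}$ of its mean with probability $1-\exp(-\Omega(N^{1/3}))$. A union bound shows that all $G^a$ with $a\ge1$ are $(c,h)$-typical with probability tending to one. In the first case, the same calculation shows that $G^0$, whose densities exceed $\epsilon$, is $(o(1),h)$-typical with probability tending to one. Theorem~\ref{keevash}(b) now decomposes the graphs $G^a$ with $a\ge1$. Applied with $\theta=\epsilon$, it also decomposes $G^0$ in the first case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R.J.R.~Abel and B.~Du, The existence of three idempotent IMOLS, \emph{Discrete Math.} 262 (2003), 1--16.

\bibitem{DW} J.~Doyen and R.M.~Wilson, Embeddings of Steiner triple systems, \emph{Discrete Math.} 5 (1973), 229--239.

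\bibitem{DL} P.J.~Dukes and E.R.~Lamken, Constructions and uses of incomplete pairwise balanced designs, \emph{Des. Codes Cryptogr.} 87 (2019); arXiv:1809.07866, whose numbering we follow.

\bibitem{DLL} P.J.~Dukes, E.R.~Lamken and A.C.H.~Ling, An existence theory for incomplete designs, \emph{Canad. Math. Bull.} 59 (2016), 287--302.

\bibitem{DvB} P.J.~Dukes and C.M.~van Bommel, Mutually orthogonal latin squares with large holes, \emph{J. Statist. Plann. Inference} 159 (2015), 81--89; arXiv:1410.6743.

\bibitem{GS} S.~Ginsburg and E.H.~Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{HH} A.~Hartman and K.~Heinrich, Pairwise balanced designs with holes, in: \emph{Graphs, Matrices, and Designs}, Dekker, New York, 1993.

\bibitem{HZ} K.~Heinrich and L.~Zhu, Existence of orthogonal Latin squares with aligned subsquares, \emph{Discrete Math.} 59 (1986), 69--78.

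\bibitem{Horton} J.D.~Horton, Sub-latin squares and incomplete orthogonal arrays, \emph{J. Combin. Theory Ser. A} 16 (1974), 23--33.

\bibitem{K2} P.~Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{K3} P.~Keevash, Coloured and directed designs, in: \emph{Building Bridges II}, Bolyai Soc. Math. Stud. 28, Springer, 2019; arXiv:1807.05770, whose numbering we follow.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{RCW} D.K.~Ray-Chaudhuri and R.M.~Wilson, The existence of resolvable block designs, in: \emph{A Survey of Combinatorial Theory}, North-Holland, 1973, 361--375.

\bibitem{RS} R.~Rees and D.R.~Stinson, On the existence of incomplete designs of block size four having one hole, \emph{Utilitas Math.} 35 (1989), 119--152.

\bibitem{SS} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

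\bibitem{Wilson} R.M.~Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

\end{document}
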